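# Calcium Phosphate Qubits: Limited by Water, not by *J*-Couplings

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of individual ³¹P spin pairs indicate that two Posner molecules (calcium phosphate trimers) lose their entanglement within a second, whereas dimers regain it intermittently for 10²–10³ s. We derive upper and lower bounds on the lifetime of entanglement between the whole molecules, valid for all *J*-couplings. In the model used for those simulations, two trimers of the usual size that share one singlet stay entangled without interruption for at least 180 s. That model omits the fluctuating fields of water protons. We show that bulk water beyond 1 nm makes either kind of pair exactly separable within 215 s, whatever the hydration shell does. In a hard-sphere solvent, the lifetime is 23–97 s for trimers and 34–97 s for dimers. In that solvent, no initial state or coherent control keeps them entangled beyond 40 and 15 minutes, respectively.

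---

Fisher proposed that the ³¹P nuclei of the Posner molecule, Ca₉(PO₄)₆, store entanglement long enough to influence neural activity [1]. The storage time was first estimated at a day. Swift et al. obtained 21 days from the field of one nearby proton, and suggested that a "pseudospin" encoding might last longer [2]. Player and Hore lowered the estimate to 37 minutes, the inverse of the initial rate of singlet relaxation by intramolecular dipolar couplings [3].

Agarwal et al. then simulated 102 trimer structures and found that the initially entangled pair of nuclei typically becomes separable within a second [4]. In the dimer, Ca₆(PO₄)₄, pair entanglement recurred for hundreds of seconds or more. They attributed the difference to the number of coupled spins and proposed the dimer as the better qubit. Calculations on doped molecules supported this explanation [5], and a recent review also reports an advantage for small clusters [6].

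Two questions remain. First, the entanglement in Refs. [3–5] is that of two nuclei, with the rest traced out. *J*-couplings act within each molecule, so they can redistribute entanglement among the nuclei but cannot alone destroy it. Player and Hore raised this possibility without resolving it [3]. The difficulty is that redistribution exposes the state to the relaxation of every spin. Second, Refs. [3,4] omit the solvent. Its dipolar field has zero mean, but its fluctuations cause relaxation. Here we treat both questions analytically.

Consider two separated molecules, $A$ and $B$, with $N$ nuclei each. They initially share $m$ singlets, and their other spins are maximally mixed. References [3,4] take $m=1$. We define the lifetime $t_*$ as the first time at which the joint state is separable between the molecules. Under independent Markovian evolution it then stays separable, so all recurrences of pair entanglement end by $t_*$.

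Each molecule obeys $\dot\rho=-i[H_0,\rho]-\Gamma\rho$, with

$$H_0=\omega_0\sum_j I_j^z+2\pi\sum_{j<k}J_{jk}\,\mathbf I_j\cdot\mathbf I_k, \tag{1}$$

$$\Gamma\rho=\tau_c\big\langle[H_1,[H_1,\rho]]\big\rangle+\frac12\sum_{j,k}K_{jk}\sum_{\mu=x,y,z}[I_j^\mu,[I_k^\mu,\rho]]. \tag{2}$$

The $J_{jk}$ are arbitrary, and may depend on time and differ between the molecules. $H_1$ is the intramolecular dipolar Hamiltonian, with coupling constants $b_{jk}$. The brackets average over orientations, and $\tau_c$ is the rotational correlation time. The positive semidefinite matrix $K$ describes the solvent fields. Both terms are in the extreme narrowing limit appropriate to the geomagnetic field. Setting $K=0$ gives the model of Refs. [3,4], apart from negligible shielding anisotropy.

Our lower bounds depend on one rate, which does not contain the $J_{jk}$:

$$\Lambda=\frac34\Big(\tau_c\sum_{j<k}b_{jk}^2+\sum_jK_{jj}\Big). \tag{3}$$

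*At every time, one unitary on each molecule returns the $m$ singlets to their original nuclei with fidelity at least $e^{-(\Lambda_A+\Lambda_B)t}$. Consequently,*

$$t_*\ge\frac{m\ln2}{\Lambda_A+\Lambda_B}. \tag{4}$$

*For one singlet and $\Lambda_A,\Lambda_B\le\Lambda$, this improves to*

$$t_*\ge\frac1\Lambda\ln\frac4{1+\sqrt3}>\frac{0.381}{\Lambda}. \tag{5}$$

All proofs are in the Supporting Information (SI). The constant in Eq. (5) is within 8% of the best possible, since $N=1$ gives $t_*=0.412/\Lambda$.

With $K=0$, the value $\tau_c=177$ ps of Ref. [4], and the trimer dipolar couplings of Ref. [3], Eq. (5) gives $t_*\ge180$ s. Symmetry is not required: any trimer whose P–P distances are all at least 4 Å has $t_*\ge51$ s. The sub-second decay is therefore a reversible spreading of entanglement within each molecule.

This entanglement can be detected without knowing the couplings. *For identical molecules sharing one singlet between corresponding nuclei, the operator $\mathbb F$ that exchanges their entire spin states satisfies*

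$$\langle\mathbb F\rangle_t\le2^{1-N}\big(1-2e^{-2\Lambda t}\big). \tag{6}$$

Separable states have $\langle\mathbb F\rangle\ge0$ [7]. Because this test is linear, it also applies to an average over structures such as that of Ref. [4], with the largest $\Lambda$ in the ensemble.

We now include water. Let $\mathbf e=(1,\dots,1)^T$, and write $K\succeq K'$ when $K-K'$ is positive semidefinite. *If $K\succeq R\,\mathbf{ee}^T$ in both molecules, then for one singlet and every $N$,*

$$t_*\le\frac{\ln3}{2R}. \tag{7}$$

Distant water always supplies such a rate. *Suppose that, outside a sphere of radius $r_b$ enclosing the cluster, protons have uniform density $n$ and diffuse relative to the cluster with coefficient at most $D$. Then, for any reversible Markovian motion inside the sphere, Eq. (7) holds with*

$$R=\frac{4\pi n\beta_H^2}{9Dr_b},\qquad \beta_H=\frac{\mu_0}{4\pi}\hbar\gamma_P\gamma_H . \tag{8}$$

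Here $\gamma_P$ and $\gamma_H$ are the gyromagnetic ratios. No model of hydrogen bonding or of cluster flexibility is needed. At 300 K, $r_b=1$ nm gives $t_*\le215$ s, which excludes dimer recurrences on the scale of 10³ s. This is ten times shorter than the limit of Ref. [3], or three times shorter if that limit is rescaled to $\tau_c=177$ ps. It also establishes separability of all the spins, which an initial relaxation rate does not.

A lower bound in water requires a specific solvent model. We use the standard one, in which protons diffuse outside a reflecting sphere containing the tumbling cluster [8,9]. Table 1 collects the results. In this model, the dimer outlasts the trimer by a factor of at most 4.3.

**Table 1.** Bounds on $t_*$, valid for all *J*-couplings. Geometries and parameters are given in SI Section 6.

| Environment | Initial state | Dimer | Trimer |
|---|---|---|---|
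| No solvent relaxation | one singlet | ≥ 840 s | ≥ 180 s |
| No solvent relaxation | $N$ singlets | ≥ 3000 s | ≥ 990 s |
| Bulk water beyond 1 nm, any hydration shell | one singlet | ≤ 215 s | ≤ 215 s |
| Hard sphere of radius 0.6 nm | one singlet | 34–97 s | 23–97 s |
| Hard sphere of radius 0.6 nm | any | ≤ 15 min | ≤ 40 min |

Equation (7) uses only the field common to all nuclei, to which rotationally invariant encodings such as the pseudospin are immune. Differences between the local fields limit these too. *If $K\succeq\kappa\mathbb 1$ in one molecule, then for every initial state and every time-dependent intramolecular Hamiltonian,*

$$t_*\le\frac{\ln(14N^2)}{\kappa}. \tag{9}$$

In water one can always take $\kappa>0$. For such noise, approximate loss of memory in logarithmic time is well known [10]. Exact separability was obtained in time proportional to $N$ from the spectral gap [11], and in time independent of $N$ without interactions [12]. Equation (9) gives exact separability in logarithmic time with arbitrary interactions. For $N=4$ and $6$, counting the relaxation modes is sharper and gives the last row of Table 1. That row excludes day-long storage for every encoding.

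These bounds also delimit the effect of cluster size. Let $1/T_1$ be the mean of the single-spin rates $K_{jj}+\tau_c\sum_{k\ne j}b_{jk}^2$. Then $\Lambda\le3N/(4T_1)$. One singlet therefore survives for at least $T_1/(2N)$, and $N$ singlets for at least $0.46\,T_1$, however many oscillation frequencies the molecule has.

In summary, the large gap between dimers and trimers seen in pair observables is absent from the lifetime of their entanglement in water. We do not claim that a cell can implement the recovery unitaries or measure $\mathbb F$, and a readout confined to one nucleus per molecule would still see the fast decay. The lower bounds are statements about Eqs. (1) and (2), so bound water, dissolved oxygen, spin rotation or slow random conformational exchange could shorten real lifetimes. The upper bounds survive the addition of any isotropic double-commutator relaxation term. Equations (5) and (7) use the equal Larmor frequencies assumed in Refs. [3,4], whereas Eqs. (4), (6) and (9) do not.

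All numbers were obtained by evaluating the closed formulas in the SI. No simulations were performed.

# Supporting Information

## 1. Methods

We write $d=2^N$, use $\operatorname{tr}$ for the trace normalized to $\operatorname{tr}\mathbb 1=1$, and use $\operatorname{Tr}$ for the ordinary trace. Operator norms are $\|X\|_p=(\operatorname{tr}|X|^p)^{1/p}$. The propagator of one molecule is $\Phi_t$, and Hamiltonians are piecewise continuous in time.

Measure positions from the cluster centre. A proton spin $\mathbf S$ at $\mathbf y$ couples to nucleus $j$ at $\mathbf x_j$ through $\beta_H\,\mathbf I_j\cdot T(\mathbf y-\mathbf x_j)\cdot\mathbf S$, where

$$T_{\mu\nu}(\mathbf y)=-\partial_\mu\partial_\nu\frac1y=\frac{t_{\mu\nu}}{y^3},\qquad t_{\mu\nu}=\delta_{\mu\nu}-3\hat y_\mu\hat y_\nu,\qquad\sum_{\mu\nu}t_{\mu\nu}^2=6.$$

The proton spins are uncorrelated and unpolarized, with variance $1/4$ per component. Isotropy contributes a further factor $1/3$. Redfield theory then gives the random-field term of Eq. (2) (see, e.g., Ref. [13]), with

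$$K_{jk}=\frac{\beta_H^2}6\sum_{\text{protons}}\sum_{\mu\nu}\int_0^\infty\big\langle T_{\mu\nu}(\mathbf y-\mathbf x_j)_t\,T_{\mu\nu}(\mathbf y-\mathbf x_k)_0\big\rangle\,dt. \tag{S1}$$

Denote that term by $\mathcal D[K]\rho$. We need two special cases:

- $\mathcal W=\mathcal D[\mathbb 1]$ multiplies a Pauli string by its weight, the number of spins on which it acts.
- $\mathcal C=\mathcal D[\mathbf{ee}^T]$ is half the Casimir operator of global spin rotations. It multiplies a rank-$k$ tensor by $k(k+1)/2$.

Diagonalizing $K$ and the orientational covariance of $H_1$ gives $\Gamma=\frac12\sum_i[L_i,[L_i,\cdot\,]]$ with Hermitian $L_i$, where

$$\sum_iL_i^2=2\tau_c\langle H_1^2\rangle+\sum_{jk}K_{jk}\,\mathbf I_j\cdot\mathbf I_k. \tag{S2}$$

The dipolar Hamiltonian of one pair has eigenvalues $b/2,b/2,-b,0$, up to an overall sign, so its mean square is $3b^2/8$. Different pairs are orthogonal under the trace, and $\operatorname{tr}(\mathbf I_j\cdot\mathbf I_k)=\frac34\delta_{jk}$. Hence $\operatorname{tr}\sum_iL_i^2=\Lambda$.

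The superoperator $\mathcal C$ commutes with the Zeeman term and with every rotationally invariant superoperator. If $K\succeq R\,\mathbf{ee}^T$, it follows that

$$\Phi_t=\Phi'_t\circ e^{-Rt\mathcal C}. \tag{S3}$$

Here $\Phi_t'$ is the quantum channel obtained by replacing $K$ with $K-R\,\mathbf{ee}^T$. Its rate (3) is $\Lambda'=\Lambda-3NR/4$.

## 2. Recovery and detection of the singlets

We use the evolution without quantum jumps and its polar decomposition. The polar decomposition of a leading Kraus operator was used to characterize gate errors in Ref. [14]. The point here is that the modulus of its determinant does not depend on the Hamiltonian.

Let

$$\dot W=\Big(-iH_0-\tfrac12\sum_iL_i^2\Big)W,\qquad W(0)=\mathbb 1.$$

Expanding the master equation in the completely positive term $\sum_iL_i\rho L_i$ shows that $\Phi_t$ is $\rho\mapsto W\rho W^\dagger$ plus a completely positive map. Write $W=VM$, with $V$ unitary and $M>0$. Liouville's formula gives $|\det W|=e^{-d\Lambda t/2}$, or

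$$\operatorname{tr}\ln M=-\Lambda t/2. \tag{S4}$$

The recovery operation is $V^\dagger$. Expand $M=\sum_QM_Q\otimes Q$ in Pauli strings $Q$ of the $N-m$ background spins. For an operator $X$ on the $m$ marked spins,

$$\operatorname{Tr}_{\rm bg}\big[M(X\otimes2^{m-N}\mathbb 1)M\big]=\sum_QM_QXM_Q.$$

Thus $M_{\mathbb 1}$ is a Kraus operator of the recovered channel on the marked spins. Moreover, $M_{\mathbb 1}\otimes\mathbb 1$ is the average of $QMQ$ over all $Q$. It is therefore positive definite, and concavity of $\ln\det$ gives

$$\operatorname{tr}\ln M_{\mathbb 1}\ge-\Lambda t/2. \tag{S5}$$

**Proof of Eq. (4).** Let $|\Psi\rangle$ be the product of the $m$ singlets. Then $\langle\Psi|X\otimes Y|\Psi\rangle=\operatorname{tr}(X\tilde Y)$, where $\tilde Y$ is a unitary conjugate of $Y^T$. For $X,Y>0$, the arithmetic–geometric mean inequality for the eigenvalues of $X^{1/2}\tilde YX^{1/2}$ gives

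$$\operatorname{tr}(X\tilde Y)\ge\exp(\operatorname{tr}\ln X+\operatorname{tr}\ln Y).$$

Every pair of Kraus operators contributes nonnegatively to the fidelity $F$. By Eq. (S5),

$$F\ge\langle\Psi|M^A_{\mathbb 1}\otimes M^B_{\mathbb 1}|\Psi\rangle^2\ge e^{-(\Lambda_A+\Lambda_B)t}.$$

A state with $F>2^{-m}$ is entangled, and indeed distillable [15]. Local operations cannot create entanglement, so the molecules were entangled before recovery. ∎

**Proof of Eq. (5).** Take $m=1$ and remove the Zeeman term by passing to the rotating frame. Apply the construction to $\Phi'_t$ in Eq. (S3). The Hamiltonian and the operator (S2) are rotationally invariant, so $V$ is too. The recovered one-spin channel therefore has the form $\sigma^\mu\mapsto c'\sigma^\mu$.

Its entanglement fidelity, $(1+3c')/4$, equals the sum of $|\operatorname{tr}E|^2$ over its Kraus operators $E$. This is at least $(\operatorname{tr}M_{\mathbb 1})^2\ge e^{-\Lambda't}$. Restoring the factor $e^{-Rt\mathcal C}$ gives the multiplier

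$$c=e^{-Rt}c'\ge e^{-Rt}\,\frac{4e^{-\Lambda't}-1}3. \tag{S6}$$

The recovered pair has singlet probability $(1+3c_Ac_B)/4$. It exceeds $1/2$ whenever the right side of Eq. (S6) exceeds $1/\sqrt3$ for both molecules. Setting $R=0$ gives Eq. (5). ∎

**Proof of Eq. (6).** Label the entangled nucleus 0 and put $X_\mu=\Phi_t(\sigma_0^\mu)$. Then

$$\rho(t)=d^{-2}\Big(\mathbb 1-\sum_\mu X_\mu\otimes X_\mu\Big),\qquad\langle\mathbb F\rangle_t=d^{-1}\Big(1-\sum_\mu\operatorname{tr}X_\mu^2\Big).$$

Since $\Phi_t$ is unital, $\Phi_t^\dagger\Phi_t$ is a channel. It has the Kraus operator $W^\dagger W=M^2$. Reduce it to spin 0 as above. The entanglement fidelity of the reduced channel is

$$\frac14\Big(1+\sum_\mu\operatorname{tr}X_\mu^2\Big)\ge(\operatorname{tr}M^2)^2\ge e^{-2\Lambda t},$$

by Eq. (S4). Substitution gives Eq. (6). ∎

## 3. Collective relaxation by bulk water

**Proof of Eq. (7).** Applying $e^{-Rt\mathcal C}$ to both molecules turns the initial state into

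$$d^{-2}\big(\mathbb 1-e^{-2Rt}\,\boldsymbol\sigma_{0_A}\cdot\boldsymbol\sigma_{0_B}\big).$$

This is a two-spin Werner state with a maximally mixed background, and is separable when $e^{-2Rt}\le1/3$ [7]. By Eq. (S3), the actual state is obtained from it by local channels. ∎

**Assumptions for Eq. (8).** Let $\xi$ collect the orientation, conformation and hydration variables of the cluster, with $|\mathbf x_j|<r_b$ throughout. The position $\mathbf y$ of a tagged proton and $\xi$ form a reversible Markov process, with generator $G$ and Dirichlet form $\mathcal E(g)=-\langle g,Gg\rangle$. Inner products use the equilibrium measure, normalized to count all protons.

For $y>r_b$, this measure is $n\,d^3y$ times the distribution of $\xi$. The bound on the diffusion coefficient means that $\mathcal E(g)\le nD\int|\nabla g|^2d^3y$ for functions $g(\mathbf y)$ that vanish inside the sphere.

**Proof of Eq. (8).** We use the standard variational inequality for reversible processes,

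$$\int_0^\infty\langle f,e^{tG}f\rangle\,dt\ge2\langle f,g\rangle-\mathcal E(g). \tag{S7}$$

It follows from the spectral theorem and $f^2/\lambda\ge2fg-\lambda g^2$.

For a real vector $\mathbf v$, put $s=\sum_jv_j$ and $f_{\mu\nu}=\sum_jv_jT_{\mu\nu}(\mathbf y-\mathbf x_j)$. Choose $g_{\mu\nu}=s\,u(y)\,t_{\mu\nu}$, where $u=0$ inside the sphere and

$$u(y)=\frac1{6D}\Big(\frac1y-\frac{r_b^2}{y^3}\Big),\qquad y\ge r_b.$$

This trial function is admissible as a limit. A smooth cutoff at radius $Y$ changes both terms on the right of Eq. (S7) by $O(1/Y)$.

In the Taylor expansion of $T_{\mu\nu}(\mathbf y-\mathbf x_j)$ in $\mathbf x_j$, the term of order $k$ is an exterior harmonic of degree $k+2$. Only $k=0$ overlaps $t_{\mu\nu}$ on a sphere. For every $\xi$, the overlap is therefore

$$\sum_{\mu\nu}\langle f_{\mu\nu},g_{\mu\nu}\rangle=24\pi ns^2\int_{r_b}^\infty\frac{u(y)}y\,dy=\frac{8\pi ns^2}{3Dr_b}.$$

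Outside the sphere, $-D\nabla^2g_{\mu\nu}=sT_{\mu\nu}(\mathbf y)$, and $g_{\mu\nu}$ vanishes on the boundary. Integration by parts bounds $\sum_{\mu\nu}\mathcal E(g_{\mu\nu})$ by the same quantity. Equations (S1) and (S7) give

$$\mathbf v^TK\mathbf v\ge\frac{4\pi n\beta_H^2}{9Dr_b}\,(\mathbf e\cdot\mathbf v)^2. \qquad ∎$$

The matrix $K$ is also positive definite. If $\mathbf v^TK\mathbf v=0$, the spectral theorem forces $f_{\mu\nu}=0$ for $y>r_b$ and almost every $\xi$. But $f$ is analytic away from the nuclei and singular at each $\mathbf x_j$ with $v_j\ne0$. Hence $\mathbf v=0$.

## 4. Relaxation in a hard-sphere solvent

Let protons diffuse with relative coefficient $D$ outside a reflecting sphere of radius $a$. The rigid cluster tumbles independently. We use the expansion for off-centre nuclei of Ayant et al. [9], derived here to obtain the full matrix $K$.

Set $Z_l=(xx')^lP_l(\hat{\mathbf x}\cdot\hat{\mathbf x}')$, where $P_l$ is a Legendre polynomial. Then

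$$\nabla_{\mathbf x}\cdot\nabla_{\mathbf x'}Z_l=l(2l+1)Z_{l-1}.$$

Indeed, the left side is rotationally invariant, and is harmonic and homogeneous of degree $l-1$ in each variable. It is thus proportional to $Z_{l-1}$. At $\mathbf x=\mathbf x'$ on the unit sphere, radial and angular derivatives contribute $l^2$ and $l(l+1)$.

Expand $|\mathbf y-\mathbf x|^{-1}=\sum_lx^ly^{-l-1}P_l$ in both factors of Eq. (S1). Angular integration gives $4\pi Z_l/(2l+1)$. Contracting the two tensors applies $(\nabla_{\mathbf x}\cdot\nabla_{\mathbf x'})^2$, which removes $l=0,1$. Tumbling multiplies $P_{l-2}$ by $e^{-z_lt}$, where $z_l=(l-2)(l-1)/(6\tau_c)$. Therefore

$$K_{jk}=\frac{2\pi n\beta_H^2}3\sum_{l\ge2}l(l-1)(2l-1)\,h_l(z_l)\,(x_jx_k)^{l-2}P_{l-2}(\cos\theta_{jk}). \tag{S8}$$

Here $\theta_{jk}$ is the angle between $\mathbf x_j$ and $\mathbf x_k$, and

$$h_l(z)=\langle y^{-l-1},(z-D\nabla_l^2)^{-1}y^{-l-1}\rangle.$$

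The inner product has measure $y^2dy$ on $(a,\infty)$, and $\nabla_l^2$ is the radial Laplacian of degree $l$ with a reflecting boundary.

The decaying solution of $-D\nabla_l^2u_l=y^{-l-1}$ with $u_l'(a)=0$ is

$$u_l=\frac{y^{1-l}-\frac{l-1}{l+1}a^2y^{-l-1}}{D(4l-2)},\qquad\text{so}\qquad h_l(0)=\frac{(3l-2)\,a^{3-2l}}{D(l+1)(2l-1)^2(2l-3)}.$$

Suppose all nuclei lie at radius $x$, and put $q=x^2/a^2$. Equation (S8) becomes

$$K_{jk}=R_0\sum_{l\ge2}c_l\,q^{l-2}P_{l-2}(\cos\theta_{jk}),\qquad R_0=\frac{16\pi n\beta_H^2}{27Da}, \tag{S9}$$

$$c_l=\frac{9\,l(l-1)(3l-2)}{8(l+1)(2l-1)(2l-3)}\,\frac{h_l(z_l)}{h_l(0)}.$$

Thus $c_2=1$, and $R_0$ is the Hwang–Freed rate [8].

Each Legendre matrix is positive semidefinite by the addition theorem. Also $0<h_l(z)\le h_l(0)$. For $l\ge3$, the prefactor in $c_l$ is at most $27/32$, a statement equivalent to $8l^2-23l+9\ge0$. Hence

$$K\succeq R_0\,\mathbf{ee}^T,\qquad K_{jj}\le R_0\Big(1+\frac{27}{32}\frac q{1-q}\Big). \tag{S10}$$

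We also need lower bounds on $c_3$ and $c_4$. Apply Eq. (S7) to $D\nabla_l^2-z$ and optimize over multiples of $u_l$. For $l\ge3$,

$$\frac{h_l(z)}{h_l(0)}\ge\Big(1+\frac{z\langle u_l,u_l\rangle}{h_l(0)}\Big)^{-1},\qquad\langle u_l,u_l\rangle\le\frac{a^{5-2l}}{D^2(4l-2)^2(2l-5)}.$$

The second inequality follows by dropping the negative term of $u_l\ge0$. With $\epsilon=a^2/(6D\tau_c)$, these give

$$c_3\ge\frac{63/80}{1+6\epsilon/7},\qquad c_4\ge\frac{27/35}{1+5\epsilon/4}. \tag{S11}$$

## 5. Arbitrary initial states and the number of nuclear spins

Suppose $K\succeq K_0\succeq0$, and put $\Gamma_0=\mathcal D[K_0]$. By the Trotter formula, a propagator $\Phi$ over an interval of length $t$ is the limit, as $k\to\infty$, of products of $k$ factors $\Psi_ie^{-t\Gamma_0/k}$. Each $\Psi_i$ is a unital channel and so contracts every norm $\|\cdot\|_p$.

Regard these maps as matrices on operator space. The $\Psi_i$ then have spectral norm at most one. Hölder's inequality, with exponent $pk$ for each factor $e^{-t\Gamma_0/k}$, bounds the singular values of $\Phi$:

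$$\sum_is_i(\Phi)^p\le\operatorname{Tr}e^{-pt\Gamma_0},\qquad p=1,2. \tag{S12}$$

**Proof of Eq. (9).** Take $\Gamma_0=\kappa\mathcal W$. King's hypercontractivity theorem [16] states that

$$\|e^{-\kappa t\mathcal W}X\|_{p'}\le\|X\|_p\quad\text{if }1<p\le p'\text{ and }p'-1\le e^{2\kappa t}(p-1).$$

Apply it successively to the Trotter factors over an interval of length $t_1=\ln N/(2\kappa)$. This gives $\|\Phi X\|_{N+1}\le\|X\|_2$. Since $\|Y\|_\infty\le d^{1/p}\|Y\|_p$,

$$\|\Phi X\|_\infty\le2\|X\|_2. \tag{S13}$$

The same holds for $\Phi^\dagger$.

Split the evolution into intervals of lengths $t_1,t_2,t_1$, where $t_2=\ln(14N)/\kappa$. The total length is $\ln(14N^2)/\kappa$. The middle propagator fixes $\mathbb 1$ and preserves the real space of traceless Hermitian operators. By Eq. (S12), its singular values on that space satisfy

$$\sum_is_i\le(1+3e^{-\kappa t_2})^N-1\le e^{3/14}-1<\tfrac14.$$

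Apply the last propagator to its left singular vectors, and the adjoint of the first propagator to its right singular vectors. By Eq. (S13), the full evolution takes the form

$$X\mapsto\operatorname{tr}(X)\,\mathbb 1+\sum_i4s_i\operatorname{tr}(Y_iX)\,Y_i',$$

where $Y_i$ and $Y_i'$ are traceless Hermitian operators of operator norm at most one. Since $\sum_i4s_i<1$, this is a convex combination of $X\mapsto\operatorname{tr}(X)\mathbb 1$ and the maps

$$X\mapsto\frac12\sum_\pm\operatorname{tr}[(\mathbb 1\pm Y_i)X]\,(\mathbb 1\pm Y_i').$$

Each of these measures the molecule and prepares a state. The molecule is therefore left separable from any other system. ∎

**A count for small clusters.** Following Ref. [11], we use the Gurvits–Barnum theorem [17]: a bipartite state of total dimension $d^2$ and purity at most $1/(d^2-1)$ is separable. A channel with a separable Choi state breaks all entanglement [18]. The Choi state of $\Phi_t$ has purity $d^{-2}\sum_is_i(\Phi_t)^2$. By Eq. (S12), it suffices that

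$$\operatorname{Tr}e^{-2t\Gamma_0}-1\le\frac1{4^N-1}.$$

Take $K_0=\kappa\mathbb 1+(R_0-\kappa/N)\mathbf{ee}^T$ with $\kappa\le NR_0$. Then $\Gamma_0=\kappa\mathcal W+(R_0-\kappa/N)\mathcal C$ is a sum of commuting terms.

The number of rotational scalars is the sum of the squared multiplicities of total spin, namely 14 for $N=4$ and 132 for $N=6$. One is the identity, none has weight one, and $\binom N2$ have weight two. The remaining $n_4=7$ or $n_6=116$ have weight at least three. All other modes have weight and rank at least one. Thus $t_*\le t$ whenever

$$\binom N2e^{-4\kappa t}+n_Ne^{-6\kappa t}+4^Ne^{-2(R_0+\kappa-\kappa/N)t}\le\frac1{4^N-1}. \tag{S14}$$

## 6. Lifetimes of calcium phosphate dimers and trimers

**Parameters.** The couplings are $b_{jk}=\beta_P/r_{jk}^3$, with $\beta_P=\mu_0\hbar\gamma_P^2/4\pi=1.239\times10^{-25}$ m³ s⁻¹. We use $\beta_H=3.058\times10^{-25}$ m³ s⁻¹ and $n=6.66\times10^{28}$ m⁻³.

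For both clusters we take $\tau_c=177$ ps [4] and $D=3.4\times10^{-9}$ m² s⁻¹. The latter is the sum of $2.4\times10^{-9}$ for water at 300 K and $1.0\times10^{-9}$ for the trimer [4]. The radii $r_b=1$ nm and $a=0.6$ nm are model choices, to which the one-singlet upper bounds are proportional. The second lets protons approach within about 2.6 Å of phosphorus.

**Geometries.** The dimer is a regular tetrahedron of edge 5.48 Å, matching the $T_d$ coordinates of Ref. [4].

The trimer is a regular octahedron of edge 4.79 Å, chosen to match Ref. [3]. The initial singlet relaxation rate defined there equals $\frac32\tau_c\sum_kb_{0k}^2$. The reported value, $7.86\times10^{-6}$ s⁻¹ per picosecond of $\tau_c$, is reproduced by this edge. All six sites of their $S_6$ structure are equivalent, so that structure has the same $\sum_{j<k}b_{jk}^2$.

**Without solvent.** The sums $\sum_{j<k}b_{jk}^2$ are $3.40\times10^6$ s⁻² for the dimer and $1.573\times10^7$ s⁻² for the trimer. They give $\Lambda=4.51\times10^{-4}$ and $2.09\times10^{-3}$ s⁻¹. Equations (5) and (4) yield the first two rows of Table 1. If all 15 trimer distances are at least 4 Å, then $\Lambda\le7.47\times10^{-3}$ s⁻¹ and $t_*\ge51$ s.

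**One singlet in water.** Equation (8) gives $R=2.56\times10^{-3}$ s⁻¹ and $t_*\le215$ s. Equation (S9) gives $R_0=5.68\times10^{-3}$ s⁻¹ and $t_*\le97$ s.

The dimer and trimer have $q=0.3128$ and $0.3187$, so Eq. (S10) gives $K_{jj}\le1.40R_0$. With $R=R_0$, it follows that $\Lambda'\le7.28\times10^{-3}$ and $1.233\times10^{-2}$ s⁻¹. The right side of Eq. (S6) is then at least 0.583 at 34 s for the dimer, and at least 0.588 at 23 s for the trimer. Both exceed $1/\sqrt3$.

**Any state in water.** Here $\epsilon<0.1$, so Eq. (S11) gives $c_3\ge0.725$ and $c_4\ge0.685$.

For the tetrahedron, the matrices $P_1(\cos\theta_{jk})$ and $P_2(\cos\theta_{jk})$ both equal $\frac43(\mathbb 1-\mathbf{ee}^T/4)$. For the octahedron, the first is twice the projector onto inversion-odd vectors. The second is three times the projector onto inversion-even vectors orthogonal to $\mathbf e$.

Keeping $l=2,3,4$ in Eq. (S9) therefore shows that $K\succeq K_0$ with

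$$\kappa=0.39R_0\le\tfrac43(c_3q+c_4q^2)R_0\quad\text{(dimer)},$$

$$\kappa=0.208R_0\le\min(2c_3q,\,3c_4q^2)R_0\quad\text{(trimer)}.$$

For the dimer at 900 s, the left side of Eq. (S14) is below $2.7\times10^{-3}<1/255$. For the trimer at 2400 s, it is below $1.9\times10^{-4}<1/4095$. This proves the last row of Table 1.
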